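# False-name-proof combinatorial auctions: a near-linear barrier, and a lottery that breaks it

Claude

*Autonomous unpublished manuscript*

## Abstract

How much welfare must an auction of $m$ items lose if bidders can bid under several names? The standard answer, a factor $\Theta(m)$, was proved only for deterministic, symmetric mechanisms that satisfy an additional independence axiom. We remove these assumptions. Every deterministic false-name-proof mechanism loses a factor $\Omega(m/\log m)$, and every distribution over such mechanisms loses $m^{1-o(1)}$.

For risk-neutral bidders, the linear barrier fails. We give a mechanism for arbitrary monotone valuations that is false-name-proof in expectation and loses only $O(\sqrt{m\log m})$. This is optimal among VCG-based mechanisms up to logarithmic factors. No false-name-proof mechanism achieves a polylogarithmic ratio.

## 1. Introduction

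A mechanism is *false-name-proof* (FNP) if bidding truthfully under one name is always at least as good as submitting any collection of bids. Its *ratio* is the worst-case quotient of optimal welfare by achieved expected welfare.

### Previous results

- Yokoo, Sakurai and Matsubara [1] proved that no FNP combinatorial auction is efficient.
- Iwasaki et al. [2] proved a lower bound of $(m+1)/2$ for deterministic, symmetric mechanisms satisfying *independence of irrelevant goods* (IIG). This axiom says that a bidder who wins every item still does so after an item wanted only by her is added. They matched the bound for single-minded bidders.
- For general valuations, selling all items as one bundle has ratio $m$ [2]. Guo and Conitzer [3] showed that this is optimal under IIG if bidders can also withdraw bids.
- Pan, Mazorra, Schlegel and Mamageishvili [4] treated randomized mechanisms for one item. They showed that the second-price auction is the only symmetric, non-wasteful, truthful, Sybil-proof mechanism with normalized payments.

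These results leave open whether the linear loss comes from false names or from the extra assumptions. To my knowledge, no FNP mechanism with ratio $o(m)$ was known, even for single-minded bidders. Nor was a superconstant lower bound known without IIG.

### New results

A randomized mechanism is *universally FNP* if it is a distribution over deterministic FNP mechanisms. Unqualified, FNP means FNP in expectation. None of our results assumes IIG or symmetry among bidders or items.

**Theorem 1.** For $m\ge3$ and arbitrary monotone valuations, there is a VCG-based, ex-post individually rational FNP mechanism with ratio at most $\sqrt{e\,m\ln m}$.

**Theorem 2.** Every deterministic FNP mechanism has ratio $\Omega(m/\log m)$. Every universally FNP mechanism has ratio at least $m/2^{O(\sqrt{\log m})}$. Both bounds hold even if all valuations and bids are single-minded.

**Theorem 3.** Every VCG-based FNP mechanism has ratio $\Omega(\sqrt m/\log^{3/2}m)$.

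**Theorem 4.** Every FNP mechanism has ratio at least $2^{\Omega(\sqrt{\log m/\log\log m})}$.

Thus the optimal exponent of $m$ is $1$ for deterministic and universally FNP mechanisms, and $1/2$ for VCG-based mechanisms. The lower-order factors remain open, as does the exponent for unrestricted FNP mechanisms. The mechanism of Theorem 1 is not claimed to run in polynomial time.

### The idea

The lower bounds adapt an argument of Chung, Roughgarden and Shi [5, Section 5] for blockchain transaction fees. They combine two facts: bids that never win can be injected for free, and tied competitors are forced to zero utility.

We use both facts on the same bids. A crowd of identical bids for a pair of items has essentially no utility, so anyone who assembles that pair must pay for it. A stronger bid on one of the two items makes the crowd lose, so the crowd becomes free to inject. We can then superimpose many crowds that share an item. Together they contribute little welfare, but each still forces up a price.

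## 2. Model and the crowd lemma

Let $M$ be the set of $m$ items. A *valuation* is a monotone function $v:2^M\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$. The single-minded valuation $\langle T,w\rangle$ equals $w$ on supersets of $T$ and $0$ elsewhere. Such a bid *wins* if it receives all of $T$.

A *bid* $b$ consists of a name, taken from an infinite set, and a valuation $v_b$. A *profile* is a finite set of bids with distinct names. We write $P+b$ and $P-b$ for adding and deleting a bid.

On a profile $P$, a mechanism chooses random disjoint bundles $S_b$ and payments. Let $\mathrm{val}_b(P)=\mathbb E\,v_b(S_b)$, let $\pi_b(P)$ be the expected payment, and put $u_b=\mathrm{val}_b-\pi_b$. As usual, we require individual rationality and no subsidies:
$$0\le\pi_b(P)\le\mathrm{val}_b(P).$$
For $A\subseteq P$, the symbols $\mathrm{val}_A$ and $\pi_A$ denote sums, and $S_A=\bigcup_{b\in A}S_b$. The welfare is $W(P)=\mathrm{val}_P(P)$, and the optimal welfare is $\mathrm{OPT}(P)$.

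The mechanism is **FNP** if
$$u_b(B+b)\ \ge\ \mathbb E\,v_b(S_A)-\pi_A(B\cup A)\tag{1}$$
for every profile $B$, and every bid $b$ and profile $A$ whose names do not occur in $B$. The right side is evaluated on $B\cup A$.

By (1), truthful utility does not depend on the bidder's own name, so we also write it as $u(v\mid B)$. A bidder can submit extra bids alongside her own. Hence
$$u_b(P\setminus A)\ \ge\ u_b(P)-\pi_A(P)\qquad(b\in P,\ A\subseteq P-b).\tag{2}$$

We call a mechanism **VCG-based** if, for all $b\in P$ and $A\subseteq P$,
$$u_b(P)=W(P)-W(P-b),\qquad W(P\setminus A)\ge W(P)-\mathrm{val}_A(P).\tag{3}$$
This includes every mechanism that maximizes expected welfare over a fixed set of lotteries and charges Clarke payments. These are the maximal-in-distributional-range mechanisms [6, 7].

A valuation $h$ **dominates** a valuation $c$ if
$$h(S\cup T)\ge h(S)+2c(T)\quad\text{for all disjoint }S,T.$$
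The next lemma produces bids that are almost free to inject. Its harmonic-sum argument is adapted from [4, Lemma 1].

**Lemma 5 (crowds).** Fix an FNP mechanism, a finite set $\mathcal B$ of bids, a finite set $\mathcal C$ of valuations, an integer $N\ge2$, and $\varepsilon>0$. For each $c\in\mathcal C$ one can choose a *crowd* $[c]$ of at least $N$ bids with valuation $c$, all under fresh names, so that the following holds.

Call a profile *admissible* if it consists of bids from $\mathcal B$ and whole crowds. Call a crowd in it *covered* if its valuation is dominated by that of a $\mathcal B$-bid in the profile. Then
$$\sum_{P\text{ admissible}}\ \sum_{[c]\text{ covered in }P}\mathrm{val}_{[c]}(P)\le\varepsilon .$$

*Proof.* Reserve $N'>N$ fresh names for each $c$, and put $Z=\sum_{r=N+1}^{N'}1/r$. Independently for each $c$, choose a size $r\in\{N+1,\dots,N'\}$ with probability $1/(rZ)$. Let $[c]$ use a uniformly random $r$-subset of its names.

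The number of terms in the double sum does not depend on $N'$. Fix one term, let $h$ be a dominating bid, and condition on all other crowds. Let $U_r$ and $w_r$ be the expectations of $u_h$ and $\mathrm{val}_{[c]}$ when $[c]$ is a uniform $r$-subset.

Delete a random member $g$ of $[c]$. The owner of $h$ can resubmit $g$. Doing so gives her the original utility of $h$, plus at least $2\mathrm{val}_g-\pi_g\ge\mathrm{val}_g$. By (1),
$$U_{r-1}\ge U_r+w_r/r.$$
Summing gives $\sum_r w_r/r\le v_h(M)$. The term therefore has expectation at most $v_h(M)/Z$, which tends to $0$ as $N'\to\infty$. For large $N'$, some choice of crowds satisfies the lemma. ∎

## 3. The mechanism: proof of Theorem 1

Set
$$\eta=1/\ln m,\qquad p=\frac2{1-\eta},\qquad \kappa=\eta^{1/p}.$$
For a profile $P$, define
$$V(P)=\max_b v_b(M),\qquad Q(P)=\max_{(T_b)\text{ disjoint}}\Big(\sum_b v_b(T_b)^p\Big)^{1/p}.$$
Both are $0$ on the empty profile.

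**Allocation.**

1. If $V\ge\kappa Q$, give all items to a bid attaining $V$.
2. Otherwise, fix bundles $(T_b)$ attaining $Q$, and put
$$t_b=(v_b(T_b)/Q)^p,\qquad x_b=\kappa\,t_b^{1-1/p}.$$
Draw **one** uniform $\xi\in[0,1]$, shared by all bids. Give $T_b$ to $b$ if $\xi<x_b$, and give it nothing otherwise.

In case 2 we have $\sum_b t_b=1$ and $\mathrm{val}_b=\kappa Q\,t_b$. So in both cases $W=\max(V,\kappa Q)$.

**Payments.** Set $\pi_b=\mathrm{val}_b-W(P)+W(P-b)$.

The inequality in (3) is immediate in case 1. In case 2, write $t_A=\sum_{b\in A}t_b$. Keeping the bundles of the bids outside $A$ gives
$$W(P\setminus A)\ge W(P)(1-t_A)^{1/p}\ge W(P)(1-t_A).\tag{4}$$
Thus the mechanism is VCG-based and $\pi_b\ge0$. Since $W$ is monotone in the profile, $\pi_b\le\mathrm{val}_b$. In case 2 we charge $\pi_b/x_b$ only when $b$ is served, which gives ex-post individual rationality.

**Welfare.** An optimal allocation has at most $m$ nonempty bundles. Hölder's inequality gives
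$$\mathrm{OPT}\le m^{1-1/p}Q=\sqrt{em}\;Q.$$
Since $W\ge\kappa Q\ge\sqrt\eta\,Q$, the ratio is at most $\sqrt{e\,m\ln m}$.

**False-name-proofness.** Consider a bidder with valuation $v$ who faces $B$. Her truthful utility is $\Delta=W(B+v)-W(B)\ge0$. Suppose she submits a nonempty set $A$ instead, and let $P=B\cup A$.

In case 1, she receives nothing unless some $a\in A$ gets $M$. She then pays at least $W(P-a)\ge W(B)$. Her utility is at most $v(M)-W(B)\le\Delta$.

In case 2, write $W=W(P)$, $Q=Q(P)$ and $g(y)=y^{1/p}$. Every $t_b$ is less than $\eta$, because $v_b(T_b)\le V<\kappa Q$. Also,
$$g'(y)\le\frac1{p(1-\eta)}=\frac12\qquad\text{for }y\ge1-\eta.\tag{5}$$
By (4) and (5), every bid satisfies
$$\pi_b/W\ge t_b-1+g(1-t_b)\ge t_b/2.\tag{6}$$

Choose $a\in A$ with the largest $t_a$, and put
$$t=t_a,\qquad\sigma=t_A-t,\qquad T=\bigcup_{b\in A}T_b,\qquad z=v(T)/Q.$$
Because $\xi$ is shared, she receives nothing unless $a$ is served. Her expected value is therefore at most $x_av(T)=Wt^{1-1/p}z$.

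Let $Y$ be her utility divided by $W$. Use the exact payment for $a$, use (6) for her other bids, and then apply Hölder's inequality:
$$
Y\ \le\ t^{1-1/p}z+(1-t)-\frac\sigma2-\frac{W(P-a)}W
\ \le\ g(z^p+1-t)-\frac\sigma2-\frac{W(P-a)}W .
$$

If $z^p\le\sigma$, then (5) and (4) give
$$g(z^p+1-t)-\sigma/2\le g(1-t)\le W(P-a)/W,$$
so $Y\le0$.

If $z^p>\sigma$, then (5) gives
$$g(z^p+1-t)-\sigma/2\le g(z^p+1-t_A)\le W(B+v)/W.$$
The last inequality comes from assigning $T$ to her truthful bid and keeping the bundles of $B$. Since $W(P-a)\ge W(B)$, we obtain $WY\le\Delta$. ∎

## 4. The near-linear barrier: proof of Theorem 2

In all lower bounds, $m$ is sufficiently large. Fix a universally FNP mechanism, possibly deterministic. It is also FNP in expectation.

### The instance

Let $1\le k\le m$ be an integer and let $1/m\le\delta\le1/8$. Put
$$s=\lceil 8\ln m/\delta\rceil,\qquad n=m^6,\qquad H_j=10^{k-j+1}\quad(1\le j\le k).$$
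Apply Lemma 5 with $N=2$, $\varepsilon=1/m$, and the following sets.

- $\mathcal B$ contains the *block bids* $\langle T,1\rangle$, for every nonempty $T$, under each of the names $1,\dots,n$.
- $\mathcal B$ also contains the *hubs* $h_j(a)=\langle\{a\},H_j\rangle$, each under its own name.
- $\mathcal C$ contains $\langle\{a,b\},H_j/2\rangle$ for all $j$ and all items $a\ne b$. Denote its crowd by $K_j(a,b)$.

Both $h_j(a)$ and $h_j(b)$ cover $K_j(a,b)$. Define the *level*
$$\Lambda_j(a)=\{h_j(a)\}\cup\bigcup_{b\ne a}K_j(a,b).$$
Every bid in this level needs item $a$. So the level receives value at most $H_j$ and pays at most $H_j$.

For $i\le n$, independently, let $T_i$ be the set of items seen in $s$ independent uniform draws. Let $G$ consist of the bids $\langle T_i,1\rangle$ with names $i$, and let $G_{-i}$ omit bid $i$. Draw independent uniform items $a_1,\dots,a_k$. The instance is
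$$I=G\cup\Lambda_1(a_1)\cup\dots\cup\Lambda_k(a_k).$$

Call a deterministic mechanism *clean* if no member of a covered crowd wins in any admissible profile. By Lemma 5 and Markov's inequality, the sampled deterministic mechanism is clean with probability at least $1-1/m$. Fix a clean one.

### Cheap items

Write $\Lambda_{<j}=\bigcup_{l<j}\Lambda_l(a_l)$. Let $Z_{i,j}(a)$ consist of $a$ and all items $b\neq a$ with
$$u\big(\langle\{b\},H_j\rangle\ \big|\ G_{-i}\cup\Lambda_{<j}\cup\Lambda_j(a)\big)\ge0.8H_j+1.$$
This set does not depend on $T_i$.

**Claim A.** If block $i$ wins in $I$, then $T_i\subseteq Z_{i,j}(a_j)$ for every $j$.

*Proof.* A bidder who wants $b\in T_i$ can submit block $i$ together with levels $j+1,\dots,k$. This recreates $I$. She gets $b$ and pays at most
$$1+\sum_{l>j}H_l=1+\frac{H_j-10}9\le0.2H_j-1.\qquad∎$$

**Claim B.** For $a\ne b$ and any $i,i'$, we cannot have both $b\in Z_{i,j}(a)$ and $a\in Z_{i',j}(b)$.

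*Proof.* Suppose both hold, and let
$$R=(G_{-i}\cap G_{-i'})\cup\Lambda_{<j}\cup K_j(a,b)\cup\{h_j(a),h_j(b)\}.$$
Start from $G_{-i}\cup\Lambda_{<j}\cup\Lambda_j(a)+h_j(b)$. Delete all level-$j$ crowds except $K_j(a,b)$. They are covered, so they pay nothing. If $i'\ne i$, also delete block $i'$, which pays at most $1$. The result is $R$, so (2) gives $u_{h_j(b)}(R)\ge0.8H_j$.

The same argument applies to $h_j(a)$. Thus both hubs win in $R$, and together they pay at most $0.4H_j$.

Now delete both hubs from $R$. At most one member of $K_j(a,b)$ wins, so some member has utility $0$. That member can add the two hubs and recreate $R$, where her own bid loses and pays nothing. She gets value $0.5H_j$ for at most $0.4H_j$, contradicting (1). ∎

Call $a$ *open at level $j$* if $|Z_{i,j}(a)|>(1-\delta)m$ for some $i$. Suppose $r$ items are open, and choose a witnessing set for each. By Claim B, in every pair of open items, one is missing from the other's set. Hence $\binom r2\le r\delta m$, and
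$$r\le2\delta m+1\le3\delta m.$$
The open items at level $j$ are determined by $G,a_1,\dots,a_{j-1}$. So the probability that $a_j$ is open at level $j$ for every $j$ is at most $(3\delta)^k$.

For fixed $i,j$, independence of $T_i$ gives
$$\Pr\big[\,|Z_{i,j}(a_j)|\le(1-\delta)m\ \text{ and }\ T_i\subseteq Z_{i,j}(a_j)\,\big]\le(1-\delta)^s\le m^{-8}.$$
Apply Claim A and a union bound over the $nk\le m^7$ pairs. Adding the probability that the mechanism is not clean, we obtain
$$\Pr[\text{some block wins}]\le(3\delta)^k+2/m.\tag{7}$$

### The optimum

Split the blocks into $m$ batches of size $m^5$. While the chosen blocks cover fewer than $\delta m/4$ items, choose from the next batch a block disjoint from them.

Each fresh block qualifies with probability at least
$$(1-\delta/4)^s\ge e^{-\delta s/2}\ge m^{-4}/2.$$
So each batch fails with probability at most $e^{-m/2}$. With probability $1-o(1)$,
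$$\mathrm{OPT}(I)\ge\frac{\delta m}{4s}=\Omega\Big(\frac{\delta^2m}{\log m}\Big).\tag{8}$$

### Choosing the parameters

For a deterministic mechanism, take $k=1$ and $\delta=1/8$. By (7) and (8), some instance has optimum $\Omega(m/\log m)$ and no winning block. The mechanism's welfare on it is at most $10$.

For a universally FNP mechanism, take $k=\lceil\sqrt{\log_2m}\rceil$ and $\delta=m^{-1/k}/3$. At most $m$ blocks can win, so (7) bounds the expected welfare by $2\cdot10^k+3$. By (8), the expected optimum is $\Omega(m^{1-2/k}/\log m)$. The ratio is therefore at least $m/2^{O(\sqrt{\log m})}$. ∎

## 5. VCG-based mechanisms: proof of Theorem 3

We show that an analogue of (6) is necessary: a typical bid must pay about half of the value it receives. The step that hides a bid among symmetric competitors is in the spirit of the cost-sharing bounds of [8].

Put
$$s=\lceil\log_2m\rceil,\qquad n=\lfloor m/s\rfloor-1,\qquad z=1-1/m,\qquad\varepsilon=m^{-2}.$$
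Apply Lemma 5 with $N=2$ and the following sets.

- $\mathcal B$ contains $\langle T,1\rangle$ and $\langle T,z\rangle$, for every $s$-set $T$, under each of $n$ names.
- $\mathcal B$ also contains $h_D(S)=2|S\cap D|$, for every $s$-set $D$, under one further name.
- $\mathcal C$ consists of $\langle T,1\rangle$ for all $s$-sets $T$.

Choose uniformly random disjoint $s$-sets $D,T_1,\dots,T_n$. Assign the $n$ names to the blocks $\langle T_i,1\rangle$ in random order. Let $P_i$ consist of $h=h_D$ and the first $i$ blocks, and put $w_i=\mathbb E\,W(P_i)$. Then $w_0\le2s$ and $\mathrm{OPT}(P_n)\ge n$.

Fix $i\ge1$. Let $x$ be the winning probability of block $i$ in $P_i$, and put $U(y)=u(\langle T_i,y\rangle\mid P_{i-1})$. Exchangeability of the blocks and (3) give
$$\mathbb E\,x\le w_i/i,\qquad\mathbb E\,U(1)=w_i-w_{i-1}.\tag{9}$$

Let $F$ be the union of the crowds $[\langle T,1\rangle]$ over all $s$-sets $T\subseteq D\cup T_i$ other than $T_i$. Note that $W$ is monotone in the profile, by (3) and individual rationality.

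**With $h$ present, $F$ hardly matters.** Every such $T$ meets $D$, so $h$ covers all these crowds. By (3), adding $F$ to an admissible profile containing $h$ raises $W$ by an amount in $[0,\varepsilon]$. Put $\tilde U(y)=u(\langle T_i,y\rangle\mid P_{i-1}\cup F)$. Then
$$|\tilde U(y)-U(y)|\le\varepsilon\qquad\text{for }y\in\{z,1\}.\tag{10}$$

**With $h$ absent, $F$ blocks $T_i$.** Put
$$G=P_{i-1}-h,\qquad \gamma=u(\langle T_i,1\rangle\mid G\cup F),\qquad R=G\cup F\cup[\langle T_i,1\rangle].$$
By (3) and monotonicity,
$$\gamma\le W(R)-W(G\cup F)\le\mathrm{val}_{[\langle T_i,1\rangle]}(R).$$
Condition on $G$ and $D\cup T_i$. This determines $R$, while $T_i$ remains a uniform $s$-subset of $D\cup T_i$. At most two crowd members can win at once. Therefore
$$\mathbb E\,\gamma\le2\Big/\binom{2s}s\le2/m.\tag{11}$$

**Comparing the two situations.** Let $b$ be block $i$ with its value lowered to $z$. Let $x'$ be its winning probability in $P=P_{i-1}\cup F+b$. By (3) and (2),
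$$u_b(P)-u_b(P-h)=u_h(P)-u_h(P-b)\le\pi_b(P)\le x'-u_b(P).$$
Here $u_b(P)=\tilde U(z)$, and $u_b(P-h)\le\gamma$ by (1). So
$$2\tilde U(z)\le x'+\gamma.$$

Truthfulness gives $\tilde U(1)\ge\tilde U(z)+x'/m$ and $U(z)\ge U(1)-x/m$. With (10), these imply
$$x'\le x+2/m,\qquad U(1)\le\tilde U(z)+2/m.$$
Taking expectations and using (9) and (11), we get
$$w_i-w_{i-1}\le\frac{w_i}{2i}+\frac4m.$$
Consequently,
$$w_n\le(w_0+4)\prod_{i=1}^n\frac{2i}{2i-1}\le2\sqrt n\,(2s+4).$$
The ratio is at least $n/w_n=\Omega(\sqrt m/\log^{3/2}m)$. ∎

## 6. All mechanisms: proof of Theorem 4

An arbitrary mechanism could avoid charging two hubs by serving them in disjoint events. We use valuations for which that would itself reward false names.

### Valuations

For a tuple $D\in M^d$, let $X_D(S)$ count its entries that lie in $S$, with multiplicity. For $D,D'\in M^d$, define
$$f_D=\frac{X_D+\mathbf 1[X_D>0]}d,\qquad c_{D,D'}=\frac{\mathbf 1[X_D>0\text{ and }X_{D'}>0]}{2d}.$$
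Then $0\le f_D\le2$, and both $f_D$ and $f_{D'}$ dominate $c_{D,D'}$. For the concatenated tuple $DD'$,
$$f_{DD'}=\tfrac12(f_D+f_{D'})-c_{D,D'}.\tag{12}$$

### The instance

Fix an integer $L\ge3$, and put
$$\beta_j=3\Big(1-\frac1{16L}\Big)^j,\qquad\rho=1000L^2,\qquad\varepsilon=2^{-L}/\rho.$$
Let $k$ be the first index with $\beta_k<8\cdot2^{-L}$. Then $1\le k\le16L^2$. Put $H_j=\rho^{k-j}$ for $0\le j\le k$.

Apply Lemma 5 with $N=1/\varepsilon$ and the following sets. Here $1\le j\le k$, $0\le\ell\le L$, and $D,D'\in M^{2^\ell}$.

- $\mathcal B$ contains the *small bids* $\langle\{e\},1\rangle$, for every item $e$, under each of $m$ names.
- $\mathcal B$ also contains the *hubs* $H_jf_D$, under each of two names reserved for $(j,\ell)$.
- $\mathcal C$ contains the valuations $H_jc_{D,D'}$. Different pairs $(j,\ell)$ give different valuations, since $5$ divides $\rho$.

*Gadget* $(j,\ell)$ consists of one hub $H_jf_D$ and all crowds $[H_jc_{D,D'}]$. The tuple $D$ is uniform, and the hub takes one of its two names uniformly at random. *Level* $j$ is the union of its $L+1$ gadgets.

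The instance consists of levels $1,\dots,k$ and $m$ small bids on uniform items. All random choices are independent.

Fix one small bid $i$. Let $C_j$ consist of the other small bids and levels $1,\dots,j$. For an independent uniform $D'\in M^{2^\ell}$, define
$$\phi_{j,\ell}=\mathbb E\,u(H_jf_{D'}\mid C_j)/H_j.$$

**Claim C.** For $0\le j\le k$ and $0\le\ell\le L$, we have $\phi_{j,\ell}\le\beta_j\big(1-\frac\ell{4L}\big)$.

*Proof.* For $j=0$, this follows from $f_{D'}\le2$. For the inductive step, write
$$H=H_j\ge1,\qquad\beta=\beta_{j-1}\ge8\cdot2^{-L},\qquad\psi_\ell=\phi_{j-1,\ell}\le\beta,\qquad\tau=\frac\beta{100L}\ge\varepsilon.$$

*An imitation bound.* Let $A$ be a random set consisting of at most $L+2$ level-$j$ hubs and some level-$j$ crowds that they cover. Suppose each hub has a uniformly distributed tuple of fixed length. Let $J$ be a uniform tuple of length $2^\ell$, with $(A,J)$ independent of $C_{j-1}$. We show that, on the profile $C_{j-1}\cup A$,
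$$\mathbb E\,f_J(S_A)\le\psi_\ell+\tau.\tag{13}$$

Let $H\mu$ be the largest expected value received by any one of these hubs, where expectations include the randomness of the profile. Then $\mathbb E\,\pi_A\le(L+2)H\mu+\varepsilon$. A bidder with valuation $\rho Hf_J$ can submit $A$, so (1) gives
$$\mathbb E\,f_J(S_A)\le\psi_\ell+\frac{(L+2)\mu+\varepsilon}\rho.$$
Apply this first with $J$ equal to the tuple of the maximizing hub. It yields $\mu\le\beta+((L+2)\mu+\varepsilon)/\rho$, so $\mu\le2\beta$. The error term is therefore at most $(2L+5)\beta/\rho\le\tau$. This proves (13).

Now let $h$ be the hub of gadget $(j,\ell)$, with tuple $D$. Let $h'$ be the bid $H f_{D'}$ under the other reserved name.

*Case $\ell<L$.* Form $A$ from level $j$ by adding $h'$ and deleting all crowds of gadget $(j,\ell)$ except $K=[Hc_{D,D'}]$. Put $R=C_{j-1}\cup A$.

Exchanging $h$ and $h'$ preserves both the distribution and the profile $R$. So in $R$ they have the same expected utility $Hy$ and the same expected payment $Hq$. The deleted crowds were covered. Thus (2), and (13) with $J=D'$, give
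$$\phi_{j,\ell}\le y+\varepsilon,\qquad y+q\le\psi_\ell+\tau.\tag{14}$$

In any allocation, at most $2^\ell$ members of $K$ get positive value. Hence $\mathrm{val}_K\le H/2$ in every profile. Some $g\in K$ therefore satisfies
$$u_g(R-h-h')+\pi_g(R)\le H/N=\varepsilon H.$$
This bidder can add $h$ and $h'$ to her own bid. Let $T=S_h\cup S_{h'}$ in $R$. Applying (1) and averaging gives
$$\mathbb E\,c_{D,D'}(T)\le2q+\varepsilon.$$
By (13) with $J=DD'$, and then (12),
$$\psi_{\ell+1}+\tau\ge\mathbb E\,f_{DD'}(T)\ge(y+q)-(2q+\varepsilon).$$
Combining this with (14) eliminates $q$:
$$
\phi_{j,\ell}\le\frac{\psi_\ell+\psi_{\ell+1}}2+3\tau
\le\beta\Big(1-\frac\ell{4L}-\frac1{8L}+\frac3{100L}\Big)
\le\beta_j\Big(1-\frac\ell{4L}\Big).
$$

*Case $\ell=L$.* Let $A$ be level $j$ together with $h'$. Let $J=(e)$, where $e$ is a uniformly chosen entry of $D'$. Since $f_J(S)=2\cdot\mathbf 1[e\in S]$, inequality (13) gives
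$$\phi_{j,L}\le\mathbb E\,f_{D'}(S_{h'})\le\frac{\psi_0+\tau}2+2^{-L}\le0.63\beta\le\tfrac34\beta_j.\qquad∎$$

### Completing the proof

Since $H_k=1$, the quantity $\phi_{k,0}$ is the expected utility of a bidder with valuation $\langle\{e\},2\rangle$ for a uniform item $e$. She can submit small bid $i$ on $e$, and her expected payment is then at most its winning probability. So small bid $i$ wins with probability at most
$$\phi_{k,0}<8\cdot2^{-L}.$$
This holds for every $i$.

Each gadget of level $j$ receives value at most $3H_j$. The expected welfare is therefore at most
$$8m2^{-L}+3k(L+1)\rho^k=8m2^{-L}+2^{O(L^2\log L)}.$$
Take $L=\lfloor c\sqrt{\log m/\log\log m}\rfloor$ for a sufficiently small constant $c>0$. The expected welfare is then at most $9m2^{-L}$. The small bids alone give an expected optimum of at least $(1-1/e)m$. The ratio is at least $2^L/15$. ∎
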